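\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\In}{\subseteq}

\title[Locally sparse approximate Steiner triple systems]{A short proof of the existence of locally sparse approximate Steiner triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s asked in 1973 for Steiner triple systems in which any $j$ triples span at least $j+3$ points, for all $2\le j\le k$. Glock, K\"uhn, Lo and Osthus, and independently Bohman and Warnke, found partial systems with this property which cover almost all pairs. We give a short and self-contained proof of their theorem. It needs no differential equations, no nibble, and no tail bounds other than those of Markov and Chebyshev. The same proof works for Steiner systems with arbitrary parameters.
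\end{abstract}

\maketitle

\section{Introduction}

A \emph{partial Steiner triple system} is a set of triples no two of which share a pair of points. On $n$ points it has at most $\binom n2/3$ triples, and it is a \emph{Steiner triple system} if equality holds. Kirkman~\cite{kirkman} showed that equality is possible precisely when $n\equiv 1,3 \pmod 6$. For $k\ge2$, a set of triples is \emph{$k$-sparse} if, for all $2\le j\le k$, any $j$ of its triples span at least $j+3$ points. The case $j=2$ says that it is a partial Steiner triple system.

Erd\H{o}s~\cite{erdos} conjectured that $k$-sparse Steiner triple systems exist for all large $n\equiv 1,3\pmod 6$. Lefmann, Phelps and R\"odl~\cite{LPR} obtained $k$-sparse partial systems with $c_kn^2$ triples, where $c_k\to0$ as $k\to\infty$. The optimal constant was reached by Glock, K\"uhn, Lo and Osthus~\cite[Theorem~1.2]{GKLO} and by Bohman and Warnke~\cite{BW}. Our purpose is to give a short proof of their result.

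\begin{theorem}[\cite{BW,GKLO}]\label{thm:main}
Fix $k\ge 2$. As $n\to\infty$, some $k$-sparse partial Steiner triple system on $n$ points has $(1/6-o(1))n^2$ triples.
\end{theorem}

Both original proofs follow a random greedy process by the differential equation method, which involves tracking partial copies of every forbidden configuration. Theorem~\ref{thm:main} also follows from the general matching theorems of Glock, Joos, Kim, K\"uhn and Lichev~\cite{GJKKL}, who analyse a similar process, and of Delcourt and Postle~\cite{DP}, who use a nibble and a variant of Talagrand's inequality. Kwan, Sah, Sawhney and Simkin~\cite{KSSS} proved the conjecture itself by combining the greedy process with iterative absorption, and Delcourt and Postle~\cite{DP2} extended this result to all Steiner systems.

Our proof has two steps. We first fix a $3$-graph $G$ with about $Dn^2/6$ triples in which every pair lies in at most $D$ triples, where $D$ is a large \emph{constant}. We then pass once through the triples of $G$, and choose each with probability exactly $(1-\eps)/D$ while keeping the chosen set $k$-sparse. This can be done as long as each triple is still available with probability at least $1/D$ when its turn comes. Since $D$ is constant, we can order the triples so that each decision depends on boundedly many earlier ones. Since $G$ will have no small dense parts, the obstacles to choosing a given triple are then exactly independent. So the probability that the triple is available is a product, and this product has a positive lower bound which does not depend on~$D$.

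The closest earlier argument that we know of is due to Kulkarni, Liu, Sah, Sawhney and Tarnawski~\cite{KLSST}. To colour the edges of a graph online, they pass to a random locally tree-like subgraph, and use that on a tree one can match all edges with the same probability. Dividing a target probability by the probability of being available is also a standard rule in contention resolution (see~\cite{EFGT}). Tree-like histories underlie the proofs of R\"odl's packing theorem~\cite{rodl} by Spencer~\cite{spencer} and by R\"odl and Thoma~\cite{RT}. Random sparsification was applied to sparse designs in~\cite[Section~7]{GKLO} and~\cite{DP}. The insight that the larger forbidden configurations cost only a constant factor comes from~\cite{BW,GKLO}, and our product~\eqref{product} is a rigorous counterpart of the heuristic in~\cite[Section~2.2]{BW}. Our contribution is to set things up so that this heuristic holds without error terms.

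Our process is not the uniform greedy process of~\cite{BW,GKLO}, so we do not reprove their bounds on the length of that process. Nor do we obtain the polynomial bound on the $o(1)$ term which is given in~\cite{BW}.

Section~\ref{sec:notation} fixes the notation and the constants, and Section~\ref{sec:sparsify} constructs $G$. The process is defined in Section~\ref{sec:process} and analysed in Section~\ref{sec:analysis}, which completes the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:designs}, we extend the proof to general Steiner systems.

\section{Notation}\label{sec:notation}

We regard a $3$-graph $A$ as a set of triples. We write $V(A)$ for the union of these triples and $A-T$ for $A\setminus\{T\}$, and we put
\[
\sigma(A):=|V(A)|-|A|.
\]
Fix $k\ge2$ and $0<\eps<1/5$. A \emph{conflict} is an inclusion-minimal $3$-graph $F$ with $2\le|F|\le k$ and $\sigma(F)\le2$. (These are the Erd\H{o}s-configurations of~\cite{GKLO} with at most $k$ triples.) So a $3$-graph is $k$-sparse if and only if it contains no conflict. Two distinct triples form a conflict if and only if they share a pair.

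We use the following constants, none of which depends on $n$:
\begin{equation}\label{constants}
C:=k2^{(k+2)^3}/\eps,\qquad D:=\lceil 4^C/\eps^3\rceil,\qquad \Delta:=D^k,\qquad L:=4\Delta^\Delta.
\end{equation}
Note that $D\ge kC$. The \emph{weight} of a triple $T$ in a $3$-graph $G$ is
\[
w_G(T):=\sum_F D^{1-|F|},
\]
where the sum is over all conflicts $F$ with $T\in F\In G$.

\section{Random sparsification}\label{sec:sparsify}

We obtain $G$ by the deletion method.

\begin{lemma}\label{lem:host}
For all large $n$, there is a $3$-graph $G$ on $n$ points with $|G|\ge(1-4\eps)\frac Dn\binom n3$ such that
\begin{enumerate}[label={\rm(G\arabic*)}]
\item\label{G1} every pair lies in at most $D$ triples of $G$;
\item\label{G2} $w_G(T)\le C$ for all $T\in G$;
\item\label{G3} $\sigma(A)\ge2$ for all $A\In G$ with $1\le|A|\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_0$ contain each triple independently with probability $(1-\eps)D/n$. Call $T\in G_0$ \emph{bad} if
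\begin{enumerate}[label={\rm(\alph*)}]
\item some pair in $T$ lies in at least $D$ other triples of $G_0$, or
\item $w_{G_0}(T)>C$, or
\item $T$ belongs to some $A\In G_0$ with $2\le|A|\le L$ and $\sigma(A)\le1$.
\end{enumerate}
Deleting all bad triples leaves a $3$-graph $G$ which satisfies \ref{G1}--\ref{G3}.

Fix $T$ and condition on $T\in G_0$. The number of other triples containing a given pair in $T$ is binomial, with mean and variance at most $(1-\eps)D$. By Chebyshev's inequality, (a) has probability at most $3/(\eps^2D)\le\eps$.

Next, let $2\le j\le L$ and $s\in\{1,2\}$. There are at most $n^{j+s-3}$ sets of $j+s$ points which contain $T$, and each supports at most $2^{(j+2)^3}$ different $3$-graphs. So the expected number of $A\In G_0$ with $T\in A$, $|A|=j$ and $\sigma(A)\le s$ is at most
\begin{equation}\label{count}
2^{(j+2)^3}n^{j+s-3}(D/n)^{j-1}=2^{(j+2)^3}D^{j-1}n^{s-2}.
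\end{equation}
Taking $s=2$, we see that $w_{G_0}(T)$ has expectation at most $k2^{(k+2)^3}=\eps C$. By Markov's inequality, (b) has probability at most $\eps$. Taking $s=1$, we see that (c) has probability $O(1/n)$, which is at most $\eps$ for large $n$.

Altogether $\ex|G|\ge(1-3\eps)(1-\eps)\frac Dn\binom n3$, so some outcome is as required.
\end{proof}

\section{The process}\label{sec:process}

From now on, $G$ is a fixed $3$-graph as in Lemma~\ref{lem:host}, and all conflicts are contained in $G$.

We first order $G$ by colour classes, as is usual for local algorithms. Call two distinct triples \emph{adjacent} if they lie in a common conflict. By~\ref{G2}, each triple lies in at most $CD^{k-1}$ conflicts, so it is adjacent to fewer than $kCD^{k-1}\le\Delta$ triples. Hence we can greedily colour the triples of $G$ with $1,\dots,\Delta$ so that adjacent triples get different colours. Order $G$ by increasing colour, breaking ties arbitrarily. A conflict \emph{ends in} $T$ if $T$ is its last triple in this order.

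Let $p:=(1-\eps)/D$, and let $(\xi_T)_{T\in G}$ be independent and uniformly distributed in $[0,1]$.

\begin{algo}\label{alg}
Start with $\cS:=\emptyset$, and treat the triples $T\in G$ in order, as follows.
\begin{enumerate}[label={\rm(\arabic*)}]
\item Call $T$ \emph{available} if no conflict $F$ ending in $T$ satisfies $F-T\In\cS$.
\item Let $a_T:=\pr(T\text{ is available})$.
\item If $T$ is available and $a_T\xi_T\le p$, then add $T$ to $\cS$.
\end{enumerate}
\end{algo}

The probability in (2) is unconditional: it is taken over all possible runs of the earlier steps. Thus $a_T$ is a number which does not depend on the outcome of those steps. Below, $\cS$ denotes the final set.

\begin{fact}\label{fact:basic}
$\cS$ is $k$-sparse, and $\pr(T\in\cS)=\min\{a_T,p\}$ for all $T\in G$.
\end{fact}

\begin{proof}
The last triple of a conflict is never added if all its other triples have been, so $\cS$ contains no conflict. The formula holds since $\xi_T$ is independent of the event that $T$ is available.
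\end{proof}

We will show that the minimum always equals $p$.

\begin{lemma}\label{lem:available}
For all $T\in G$, we have $a_T\ge p$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Fact~\ref{fact:basic} and Lemmas~\ref{lem:host} and~\ref{lem:available}, $\cS$ is always $k$-sparse and
\[
\ex|\cS|=p|G|\ge(1-5\eps)\frac{(n-1)(n-2)}6.
\]
Some outcome is at least this large, and $\eps$ can be taken arbitrarily small.
\end{proof}

\section{Analysis of the process}\label{sec:analysis}

It remains to prove Lemma~\ref{lem:available}.

\subsection{Tight sets}

Call $A\In G$ \emph{tight} if $\sigma(A)=2$. A single triple is tight, and by~\ref{G3} so is every conflict. The following is the standard uncrossing argument for submodular functions.

\begin{prop}\label{prop:tight}
Let $A$ and $B$ be tight, with $A\cap B\neq\emptyset$ and $|A\cup B|\le L$.
\begin{enumerate}[label={\rm(\roman*)}]
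\item\label{union} $A\cup B$ is tight.
\item\label{swallow} If $B$ is a conflict and $|A\cap B|\ge2$, then $B\In A$.
\end{enumerate}
\end{prop}

\begin{proof}
As $V(A\cap B)\In V(A)\cap V(B)$, we have
\[
\sigma(A\cup B)+\sigma(A\cap B)\le\sigma(A)+\sigma(B)=4.
\]
Both terms on the left are at least $2$ by~\ref{G3}, so both equal $2$. This gives~\ref{union}. In~\ref{swallow}, the minimality of $B$ now forces $A\cap B=B$.
\end{proof}

Since no conflict contains another, \ref{swallow} implies that
\begin{equation}\label{linear}
\text{two distinct conflicts share at most one triple.}
\end{equation}

\subsection{Histories}

We now identify the random variables which affect a given decision.

\begin{defin}
A triple $T'$ is a \emph{parent} of $T$ if $T'\in F-T$ for some conflict $F$ ending in $T$. The \emph{history} $H(T)$ is defined recursively as the union of $\{T\}$ and the histories of all parents of~$T$.
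\end{defin}

By induction along the order, $T$ is the last triple of $H(T)$, and
\begin{equation}\label{local}
\text{the event $T\in\cS$ is determined by $(\xi_{T'})_{T'\in H(T)}$.}
\end{equation}

\begin{prop}\label{prop:history}
Every history is tight and has at most $\Delta^\Delta$ triples.
\end{prop}

\begin{proof}
We show by induction on $c\le\Delta$ that if $T$ has colour $c$, then $H(T)$ is tight and $|H(T)|\le\Delta^c$. The triple $T$ has fewer than $\Delta$ parents, all of smaller colour. So $|H(T)|\le1+(\Delta-1)\Delta^{c-1}\le\Delta^c\le L$. We can build $H(T)$ from $\{T\}$ by adding first the conflicts ending in $T$ and then the histories of the parents of $T$, one at a time. Each added set is tight and shares a triple with the set built so far. Hence $H(T)$ is tight by Proposition~\ref{prop:tight}\ref{union}.
\end{proof}

The next lemma provides the independence that we need.

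\begin{lemma}\label{lem:disjoint}
Let $T_1,T_2$ be distinct parents of $T$ with $H(T_1)\cap H(T_2)\neq\emptyset$. Then $T$, $T_1$ and $T_2$ contain a common pair.
\end{lemma}

\begin{proof}
Let $B:=H(T_1)\cup H(T_2)$. For $i=1,2$, let $F_i$ be a conflict which ends in $T$ and contains $T_i$. As $|B\cup F_1\cup F_2|\le2\Delta^\Delta+2k\le L$, the size conditions in~\ref{G3} and Proposition~\ref{prop:tight} hold throughout this proof. In particular, $B$ is tight.

All triples of $B$ precede $T$, so $T\notin B$. By Proposition~\ref{prop:tight}\ref{swallow}, it follows that $F_i\cap B=\{T_i\}$ for $i=1,2$. Thus $F_1\neq F_2$, and so $F_1\cap F_2=\{T\}$ by~\eqref{linear}. The set $B\cup F_1$ is tight and contains the two triples $T,T_2$ of $F_2$, so it contains all of $F_2$. Therefore
\[
F_2=(F_2\cap B)\cup(F_2\cap F_1)=\{T_2,T\}.
\]
By symmetry, $F_1=\{T_1,T\}$. Hence $T_1\cap T$ and $T_2\cap T$ are pairs. If they were different, we would have $T\In V(B)$ and thus $\sigma(B\cup\{T\})=1$, contrary to~\ref{G3}.
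\end{proof}

\subsection{Proof of Lemma~\ref{lem:available}}

Fix $T\in G$. For each of the three pairs $e\In T$, let $P_e$ be the set of triples of $G$ which precede $T$ and contain $e$. Let $\cF$ be the set of conflicts which end in $T$ and have at least three triples. Then $T$ is available if and only if none of the events
\begin{equation}\label{events}
P_e\cap\cS\neq\emptyset\quad(e\In T),\qquad\qquad F-T\In\cS\quad(F\in\cF)
\end{equation}
occurs.

The sets $P_e$ and $F-T$ in~\eqref{events} consist of parents of $T$. A triple in $P_e$ contains no pair of $T$ other than $e$. A triple in $F-T$ contains no pair of $T$ at all, by the minimality of $F$. Together with~\eqref{linear}, this shows that these sets are pairwise disjoint. By Lemma~\ref{lem:disjoint}, two distinct parents of $T$ have disjoint histories unless they lie in the same set $P_e$. So by~\eqref{local}, the events in~\eqref{events} are determined by pairwise disjoint sets of the variables $\xi_{T'}$, and hence are mutually independent. For the same reason, for each $F\in\cF$, the events $T'\in\cS$ with $T'\in F-T$ are mutually independent.

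By Fact~\ref{fact:basic}, every triple lies in $\cS$ with probability at most $p$. Using~\ref{G1}, we obtain
\[
\pr(P_e\cap\cS\neq\emptyset)\le Dp=1-\eps
\qquad\text{and}\qquad
\pr(F-T\In\cS)\le p^{|F|-1}\le D^{1-|F|}.
\]
Since $1-x\ge4^{-x}$ for $0\le x\le1/2$, we conclude from~\ref{G2} and~\eqref{constants} that
\begin{equation}\label{product}
a_T=\prod_{e}\pr(P_e\cap\cS=\emptyset)\prod_{F\in\cF}\pr(F-T\not\In\cS)
\ge\eps^3\,4^{-w_G(T)}\ge\eps^3\,4^{-C}\ge\frac1D\ge p.
\end{equation}
This proves Lemma~\ref{lem:available}, and with it Theorem~\ref{thm:main}. \qed

\section{General sparse designs}\label{sec:designs}

Let $q>r\ge2$. A \emph{partial $(n,q,r)$-Steiner system} is a set of $q$-subsets of an $n$-set, called \emph{blocks}, no two of which have $r$ points in common. A set of blocks is \emph{$k$-sparse} if, for all $2\le j\le k$, any $j$ of them span more than $(q-r)j+r$ points. Again, the case $j=2$ says that it is a partial Steiner system. Glock, K\"uhn, Lo and Osthus~\cite[Section~7]{GKLO} extended the conjecture of Erd\H{o}s to this setting. Its approximate form was first proved in~\cite{DP,GJKKL}, and contains R\"odl's theorem~\cite{rodl} as the case $k=2$. Our argument gives this too.

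\begin{theorem}[\cite{DP,GJKKL}]
Fix $q>r\ge2$ and $k\ge2$. As $n\to\infty$, some $k$-sparse partial $(n,q,r)$-Steiner system has $(1-o(1))\binom nr/\binom qr$ blocks.
\end{theorem}

\begin{proof}
Replace triples by blocks and pairs by $r$-sets. Put $m:=\binom qr$ and $\sigma(A):=|V(A)|-(q-r)|A|$. In the definition of a conflict, in~\ref{G3} and in the definition of a tight set, compare $\sigma$ with $r$ instead of $2$. Take $C$ large in terms of $\eps,k,q$, let $D:=\lceil4^C/\eps^m\rceil$, and define $\Delta$, $L$ and $p$ as before.

In Lemma~\ref{lem:host}, include each block with probability $(1-\eps)D/\binom{n-r}{q-r}$. Then (a) has probability at most $m/(\eps^2D)\le\eps$. For $s\in\{r-1,r\}$, a set $A$ of $j$ blocks with $T\in A$ and $\sigma(A)\le s$ has at most $(q-r)(j-1)+s-r$ points outside $T$. So the bound~\eqref{count} becomes $KD^{j-1}n^{s-r}$, where $K$ depends only on $j$ and $q$. Using $s=r$ for (b) and $s=r-1$ for (c), we obtain a set of blocks $G$ which satisfies \ref{G1}--\ref{G3} and
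\[
|G|\ge(1-4\eps)D\binom nq\Big/\binom{n-r}{q-r}=(1-4\eps)D\binom nr\Big/\binom qr.
\]

By~\ref{G3}, two blocks of $G$ share at most $r$ points, so they form a conflict if and only if their intersection is an $r$-set. Fact~\ref{fact:basic} and Propositions~\ref{prop:tight} and~\ref{prop:history} hold with the same proofs. In the last step of Lemma~\ref{lem:disjoint}, if $T_1\cap T$ and $T_2\cap T$ are different $r$-sets, then $T$ has at most $q-r-1$ points outside $V(B)$. This gives $\sigma(B\cup\{T\})\le r-1$, again contrary to~\ref{G3}. Finally, there are now $m$ sets $P_e$, so~\eqref{product} reads $a_T\ge\eps^m4^{-C}\ge p$. Hence $\ex|\cS|=p|G|\ge(1-5\eps)\binom nr/\binom qr$.
\end{proof}

\end{document}
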